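# Hyperbolic stress response of directed force chain networks with a continuum of directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response to a localized load is derived for directed force chain networks with general sets of chain directions and intensities, with fusions retained and no closure approximation. For reversible splitting and fusion rules, the response at large depth is obtained with error bounds. If vertices conserve only force, every polarized fixed point is hyperbolic. A continuous, isotropic network polarized downward then responds with two diffusively broadening Gaussian peaks. These survive small violations of reversibility and become a ring in three dimensions. Reversible rules with no force scale conserve an additional quantity. A solvable continuum example passes from elliptic to hyperbolic response at a principal stress ratio near 0.73, and the eight-fold model also changes type. For a family of irreversible scale-free rules, the fixed points obey a Mohr–Coulomb relation and the long-wavelength spectrum is generically hyperbolic.

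## 1 Introduction

The way a granular layer spreads a localized load distinguishes the two main kinds of stress theory. Elliptic equations, such as those of elasticity, give profiles whose widths are proportional to the depth $z$. Hyperbolic closures [1] give peaks that follow straight rays and, with disorder, widen like $\sqrt z$.

Directed force chain networks, introduced by Bouchaud, Claudin, Levine and Otto [2], offer a way to derive the type from a Boltzmann equation for chains that split and fuse. Socolar, Schaeffer and Claudin [3], hereafter SSC, showed that the fusions cannot be dropped. They solved a model with six chain directions and one intensity, and found two diffusive peaks at large depth. They asked whether these peaks survive when no directions are preferred.

Otto et al. [4] list the type of the response about a solution of the nonlinear equation as an open problem. Socolar [5] corrected the continuum equation and found fixed points of $4N$-fold models, but did not calculate their response. Bouchaud [6] reported preliminary indications that the eight-fold model passes from elliptic to hyperbolic behavior as anisotropy grows. Roichman, Levine and Yavneh [7] studied the six-fold model numerically about its isotropic state. They also obtained a continuum constitutive law by an approximate closure near isotropy.

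Our primary result is that the two peaks do not need preferred directions. We prove this for an open set of continuous rules that contains isotropic ones, and give formulas for the speed and width of the peaks. It follows from a general expression for the half-plane response of reversible networks, which includes the two six-fold cases of SSC.

A second result is that an additional conservation law can change the type. We locate the change exactly in a continuum model, and confirm that it occurs in the eight-fold model. Finally, for the constant fusion rate adopted in Ref. [7], we construct continuum fixed points and determine their long-wavelength spectrum without assuming reversibility.

Several tools come from the kinetic theory of gases: the relation between entropy and symmetric hyperbolicity [8], the expansion of hydrodynamic modes [9], the coupling condition of Ref. [10], and energy estimates for half-space problems [11,12]. Those half-space results concern horizontally uniform data. A localized load requires estimates that are uniform in the horizontal wavenumber, and we supply them.

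Section 2 sets up the equation, and Section 3 gives the general response. Section 4 treats networks that conserve only force, and Section 5 treats networks with no force scale. Section 6 discusses what remains open. The longer proofs are in the appendices.

## 2 The Boltzmann equation and its fixed points

### 2.1 Definitions and reversible rules

A chain is labeled by $\mathbf f=f\mathbf n$, where $f>0$ is its intensity and $\mathbf n$ its direction. The $z$ axis points down. Chains have a density $P$ with respect to a measure $dm$ on the allowed forces, which may be discrete or continuous. The stress is $\sigma_{ij}=\int n_if_jP\,dm$.

A vertex joins three chains with $\mathbf f=\mathbf f'+\mathbf f''$. Let $dv$ be a measure on vertices, and let $k_s,k_f$ be the splitting and fusion rates. Write $\Delta\phi=\phi(\mathbf f)-\phi(\mathbf f')-\phi(\mathbf f'')$. The equation of Refs. [3,5], tested against a function $\phi$, is

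$$\int\phi\;\mathbf n\cdot\nabla P\,dm=-\int\Delta\phi\,\big[k_sP(\mathbf f)-k_fP(\mathbf f')P(\mathbf f'')\big]\,dv.\tag{1}$$

We call $\phi$ an *invariant* if $\Delta\phi=0$. The components $f_x,f_z$ are always invariants. A rule is *reversible* if some $M_0>0$ satisfies

$$k_sM_0(\mathbf f)=k_fM_0(\mathbf f')M_0(\mathbf f'').\tag{2}$$

The six-fold and $4N$-fold models are reversible, with $k_s=k_f=M_0=1$.

For every invariant $\phi$, the density $M=M_0e^\phi$ is a fixed point. Conversely, put $\phi=\ln(P/M_0)$ in Eq. (1). The last integrand is then nonnegative, and vanishes only where $\Delta\phi=0$. So these are all the fixed points for which that test function is admissible. This is Boltzmann's classical argument.

### 2.2 The linearized equation

Let $\langle u\rangle=\int uM\,dm$, and let $\mathcal H$ be the Hilbert space with product $\langle u,h\rangle=\langle\bar uh\rangle$. Setting $P=M(1+h)$ and linearizing gives

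$$\mathbf n\cdot\nabla h+Lh=0,\qquad \langle u,Lh\rangle=\int k_sM(\mathbf f)\,\overline{\Delta u}\,\Delta h\,dv.\tag{3}$$

The null space $\mathcal N$ of $L$ consists of invariants. Let $\Pi$ be the orthogonal projection on it, and put $h^\perp=\Pi^\perp h=h-\Pi h$. The *flux matrices* are $A_i=\Pi n_i\Pi$, acting on $\mathcal N$. We use three conditions, which will be checked for each network.

* **(H1)** $L$ is bounded, $\mathcal N$ is finite-dimensional and contains $f_x,f_z$, and $\langle h,Lh\rangle\ge\gamma\|h^\perp\|^2$ for some $\gamma>0$.
* **(H2)** No nonzero element of $\mathcal N$ vanishes on all chains in an open half-plane $\boldsymbol\xi\cdot\mathbf n>0$.
* **(H3)** $A_z$ is invertible, and the roots $c_j$ of $\det(A_x-cA_z)$ are simple.

## 3 Response to a localized load

### 3.1 The long-wavelength spectrum

Let $e_j\in\mathcal N$ be the null vector belonging to $c_j$, chosen real when $c_j$ is real. Then $r_j=(n_x-c_jn_z)e_j$ is orthogonal to $\mathcal N$. For a real root define

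$$D_j=\frac{\langle r_j,L^{-1}r_j\rangle}{\langle n_ze_j^2\rangle},\tag{4}$$

where $L^{-1}$ is the inverse on $\mathcal N^\perp$, extended by zero. The numerator is positive by (H2). The denominator is nonzero because the root is simple.

Modes proportional to $e^{iqx+\kappa z}$ are null vectors of $T=Y+L$, where $Y=\kappa n_z+iqn_x$. For small $\kappa$ and $q$ we can eliminate $h^\perp$. Thus $T$ is invertible exactly when the matrix

$$\Lambda=\Pi Y\Pi-\Pi Y\Pi^\perp\big[\Pi^\perp(L+Y)\Pi^\perp\big]^{-1}\Pi^\perp Y\Pi\tag{5}$$

is invertible. With $\kappa=-icq$,

$$\Lambda/(iq)=A_x-cA_z-iq\,\Pi(n_x-cn_z)L^{-1}(n_x-cn_z)\Pi+O(q^2).$$

Each simple root continues analytically in $q$, with a mode $w_j(q)=e_j+O(q)$. First-order perturbation theory gives

$$\kappa_j(q)=\begin{cases}-ic_jq-D_jq^2+O(q^3),&c_j\text{ real},\\ -ic_jq+O(q^2),&c_j\text{ not real}.\end{cases}\tag{6}$$

At $q=0$, $\det\Lambda$ has a zero of order $\dim\mathcal N$ at $\kappa=0$. By Rouché's theorem there are therefore no other small roots.

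The modes that decay with depth for small $q>0$ form a set $\mathcal D$. It consists of the roots with $\operatorname{Im}c_j<0$ and the real roots with $\langle n_ze_j^2\rangle>0$.

### 3.2 The half-plane response

Following SSC, we prescribe only the ingoing chains: $h=\omega(x)g(\mathbf f)$ at $z=0$, for $n_z>0$. Here $g\in\mathcal H$ and $\omega$ are real, $\int\omega=1$, and $(1+|x|)\omega$ and the Fourier transform $\hat\omega$ are integrable. Then $\hat h=\hat\omega(q)H(q,z)$, where

$$n_z\partial_zH+(iqn_x+L)H=0,\qquad H(q,0)=g\ \text{ for }n_z>0.\tag{7}$$

We require $H$ to be square integrable in $z$, with values in $\mathcal H$.

**Result 1.** *Under (H1)–(H3), Eq. (7) has a unique solution for each $q\ne0$. There are $q_0,\delta>0$ and weights $W_j$, linear in $g$, such that*

$$\frac{\delta\hat\sigma_{zz}(q,z)}{\hat\omega(q)}=\sum_{j\in\mathcal D}\big[W_j+O(q)\big]e^{\kappa_j(q)z}+O(e^{-\delta z})\tag{8}$$

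*uniformly for $0<q\le q_0$. For $q>q_0$ only the last term is present. The shear stress $\delta\sigma_{xz}$ has the same form with weights $c_jW_j$. If all roots are real, the weights are real and, uniformly in $x$,*

$$\delta\sigma_{zz}(x,z)=\sum_{j\in\mathcal D}\frac{W_j}{\sqrt{4\pi D_jz}}\exp\!\Big[-\frac{(x-c_jz)^2}{4D_jz}\Big]+O(1/z).\tag{9}$$

The proof is in Appendix A. A nonreal root contributes a term $e^{-ic_jqz}$ to Eq. (8). This gives a profile that depends on $x/z$, as in elasticity.

By force balance, the $q\to0$ limit of the traction is independent of $z$. It is the net force $\mathbf F$ transmitted through the surface, including the reaction of outgoing chains. Hence

$$F_z=\sum_jW_j,\qquad F_x=\sum_jc_jW_j.\tag{10}$$

## 4 Networks that conserve only force

### 4.1 Every polarized state is hyperbolic

Suppose that (H1) and (H2) hold with $\mathcal N=\operatorname{span}(f_x,f_z)$, and that $dm$ and $M_0$ are even under $\mathbf f\to-\mathbf f$. The fixed points are $M=M_0e^{\mathbf a\cdot\mathbf f}$. We call $\mathbf a$ the *polarization*.

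The quadratic form of $\xi_iA_i$ has entries $\xi_iC_{ijk}$, where $C_{ijk}=\langle n_if_jf_k\rangle$ is fully symmetric. Pairing $\mathbf f$ with $-\mathbf f$ gives, for nonzero real $\mathbf a$ and $\mathbf y$,

$$a_iy_jy_kC_{ijk}=\int(\mathbf a\cdot\mathbf n)\sinh(\mathbf a\cdot\mathbf f)\,(\mathbf y\cdot\mathbf f)^2M_0\,dm>0.\tag{11}$$

So $a_iA_i$ is positive definite, and the forms $\xi_iA_i$ can be diagonalized simultaneously. Their determinant is a product of two real linear factors. If the factors were proportional, $\xi_iC_{ijk}$ would vanish for some real $\boldsymbol\xi\neq0$. That contradicts Eq. (11) with $\mathbf y=\boldsymbol\xi$. **The two characteristic directions are therefore real and distinct for every $\mathbf a\neq0$.**

If $\mathbf a$ points down, then $A_z>0$. Condition (H3) holds, both roots belong to $\mathcal D$, and Eq. (9) has two peaks. For a mirror-symmetric network the roots are $\pm c$, with $e_\pm=f_x\pm cf_z$ and

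$$c^2=\frac{\langle n_zf_x^2\rangle}{\langle n_zf_z^2\rangle},\qquad D=\frac{\langle r,L^{-1}r\rangle}{2\langle n_zf_x^2\rangle},\qquad r=f\,(n_x^2-c^2n_z^2).\tag{12}$$

Equation (10) gives $W_\pm=\frac12(F_z\pm F_x/c)$. Both weights are nonzero, for example, for the load $g=f_z$ (Appendix A.4).

As a check, take the horizontal six-fold star, with densities $p,1,1/p$ on the downward, horizontal and upward chains. Then $c^2=1/3$, and $r$ is 1 on horizontal chains and 0 elsewhere. Maximizing $2\langle r,u\rangle-\langle u,Lu\rangle$ gives $\langle r,L^{-1}r\rangle=2/(p+p^{-1})$. Since $2\langle n_zf_x^2\rangle=\frac{\sqrt3}{2}(p-p^{-1})$, we recover the value of SSC, $D=4/[\sqrt3(p^2-p^{-2})]$.

### 4.2 An isotropic continuum

Let the allowed forces fill the disk $f<1$, so that the unit of force is a maximum chain strength. Let $dm$ be area. Take $dv=\frac12d^2f'd^2f''$, restricted to vertices with all three forces in the disk. Vertices of every shape occur.

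Choose any radial $M_0$ bounded above and away from zero. Choose any bounded symmetric rate $k_f$ that is invariant under rotations and reflections and is at least a constant times $|\sin(\theta'-\theta'')|$. Here $\theta$ is the angle from the vertical. Define $k_s$ by Eq. (2).

Equation (3) gives $L=\nu-K$, where $K$ has a bounded kernel and is therefore compact. The function $\nu(\mathbf f)$ is bounded. It is at least $\int k_fM(\mathbf f'')\,d^2f''$, taken over the intersection of two unit disks whose centers are less than 1 apart. That set has area greater than 1, so $\nu$ is bounded away from zero. Weyl's theorem then gives a spectral gap and a finite-dimensional null space.

To identify the null space, apply $\partial^2/\partial f'_i\partial f''_j$ to $\Delta h=0$ in the sense of distributions. All second derivatives of $h$ vanish. Thus $h$ is affine, and $\Delta h=0$ removes the constant. This verifies (H1) and (H2).

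**Result 2.** *For every such rule and every downward polarization, the response consists of the two Gaussians of Eq. (9), with $c$ and $D>0$ given by Eq. (12). The same form holds, with slightly changed constants, for all nonnegative rates sufficiently close to $k_s,k_f$ in the supremum norm, reversible or not.*

The first statement is now established. For the second, regard the right side of Eq. (1) as a quadratic map on bounded densities. Its values have zero force moment. Since $K$ maps $\mathcal H$ into bounded functions, $L$ is invertible on bounded functions orthogonal to $\mathcal N$.

If the rates change by $O(\varepsilon)$, the implicit function theorem therefore gives a positive fixed point $\tilde P=M[1+O(\varepsilon)]$. Writing $P=\tilde P+Mh$ yields a real operator $\tilde L$ with $\|\tilde L-L\|=O(\varepsilon)$ and $\Pi\tilde L=0$. Appendix A.5 proves Eqs. (8) and (9) for such operators.

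For the reversible isotropic rules, the angular integrals in Eq. (12) give modified Bessel functions:

$$c^2=\frac{1-\tau}{3+\tau},\qquad\tau=\frac{\int_0^1f^3M_0I_3(af)\,df}{\int_0^1f^3M_0I_1(af)\,df}.\tag{13}$$

Since $0<I_3<I_1$, the peaks always lie within $30^\circ$ of the vertical. As $a\to0$ they approach $30^\circ$. In this limit the denominator of $D$ is proportional to $a$ and its numerator has a positive limit, so $D\propto1/a$.

### 4.3 Three dimensions

Replace the disk by a ball. We keep three-chain vertices, as is appropriate for chains of finite thickness. The checks of (H1) and (H2) are unchanged. Take a downward polarization and a load symmetric under rotations about the vertical and reflections in vertical planes.

For a horizontal wavevector along $x$, the problem is again Eq. (7). There is a third simple root, $c=0$, with $e=f_y$, and it carries no vertical stress. Inverting Eq. (8) in two horizontal dimensions gives

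$$\delta\sigma_{zz}=\frac{F_z}{2\pi}\int_0^\infty J_0(q|\mathbf x|)\cos(cqz)\,e^{-Dq^2z}\,q\,dq+O(z^{-3/2}).$$

Now use $J_0(y)=\sqrt{2/\pi y}\,\cos(y-\pi/4)+O(y^{-3/2})$. For bounded $s=(|\mathbf x|-cz)/\sqrt{Dz}$,

$$\delta\sigma_{zz}=\frac{F_z}{(2\pi)^{3/2}(cz)^{1/2}(Dz)^{3/4}}\int_0^\infty\sqrt k\,\cos\!\Big(ks-\frac\pi4\Big)e^{-k^2}dk+O(z^{-3/2}).\tag{14}$$

The response is a ring of radius $cz$ and width $\sqrt{Dz}$, with height proportional to $z^{-5/4}$.

## 5 Networks with no force scale

Rules for rigid grains should be unchanged when all forces are rescaled [3,5]. Take $dm$ to be dilation invariant. If such a rule is reversible, then $\ln M_0(\lambda\mathbf f)-\ln M_0(\mathbf f)$ is an invariant for each $\lambda$. Were force the only invariant, $M(\mathbf f)M(-\mathbf f)$ would be constant along rays and the stress would diverge. A scale-free network with finite stress must therefore conserve something more or be irreversible.

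We treat both possibilities. Forces are written as complex numbers with the real axis vertical, so that a splitting has $\mathbf f'=\zeta\mathbf f$ and $\mathbf f''=(1-\zeta)\mathbf f$.

### 5.1 Right-angle vertices

Let $\zeta=e^{i\varphi}\cos\varphi$, which makes the two daughters perpendicular. Take

$$dm=\frac{df\,d\theta}{2\pi f},\qquad dv=dm\,w(\varphi)\,d\varphi,\qquad k_s=k_f=1.$$

The probability density $w$ is symmetric about $\pi/4$. It is positive on a closed subinterval of $(0,\pi/2)$ and zero elsewhere. This is an isotropic continuum version of the eight-fold model.

By Pythagoras' theorem $f^2$ is an invariant, and $M=\exp(af_z-\beta f^2)$ is a fixed point. We take $a,\beta>0$. Appendix B proves (H1) with $\mathcal N=\operatorname{span}(f_x,f_z,f^2)$, and (H2) is then evident.

Define

$$b=\langle n_zf_x^2\rangle,\qquad \mathbf v=\big(b,\langle n_xf_xf^2\rangle\big),\qquad B=\begin{pmatrix}\langle n_zf_z^2\rangle&\langle n_zf_zf^2\rangle\\ \langle n_zf_zf^2\rangle&\langle n_zf^4\rangle\end{pmatrix}.$$

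By mirror symmetry, the form of $A_z$ is $\operatorname{diag}(b,B)$, and that of $A_x$ has only the off-diagonal block $\mathbf v$. The roots are $0$ and $\pm c$, with

$$c^2=\frac{N}{b\det B},\qquad N=B_{22}b^2-2B_{12}bv_2+B_{11}v_2^2.\tag{15}$$

The zero root has $e_0=bf^2-v_2f_z$ and $\langle n_ze_0^2\rangle=N$.

Choose the unit of force so that $\beta=1$. The principal stresses are

$$Z=\sigma_{zz}=\int_0^\infty e^{-f^2}I_1'(af)\,df,\qquad X=\sigma_{xx}=\int_0^\infty e^{-f^2}\frac{I_1(af)}{af}\,df.$$

Thus $Z=\sum z_ka^{2k}$ and $X=\sum z_ka^{2k}/(2k+1)$, with every $z_k>0$. Put $\rho=X/Z$ and $E=aZ'/Z$. These are the averages of $1/(2k+1)$ and $2k$ under the weights $z_ka^{2k}/Z$. As $a$ grows, $\rho$ decreases strictly from 1 to 0, and $E$ increases strictly from 0 to $\infty$. Comparing term by term also gives $E\ge3(1-\rho)$.

The matrix elements follow by differentiating in $a$ and $\beta$. We use the scaling $\sigma(a,\beta)=\beta^{-1/2}\sigma(a/\sqrt\beta,1)$ and the identity $\langle n_zf^2\rangle=a\sigma_{zz}/2\beta$, obtained by integrating by parts in $f$. The result is

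$$b=\frac{Z(1-\rho)}a,\quad v_2=\frac Z2,\quad B_{11}=\frac{ZE}a,\quad B_{12}=\frac{Z(1+E)}2,\quad B_{22}=\frac{aZ(3+E)}4.$$

Hence $\det B=Z^2(E-1)/4$, and

$$c^2=\frac{E\rho^2+(1-\rho)(1-3\rho)}{(1-\rho)(E-1)}.\tag{16}$$

The numerator equals $4aN/Z^3$. It is at least $(1-\rho)(3\rho^2-3\rho+1)$, which is positive. So $c^2$ changes sign exactly once, at $E=1$.

To locate this point, put $t=a^2/8$. The standard Gaussian integral of a Bessel function gives

$$Z,X=\tfrac14\sqrt\pi\,e^t\,[I_0(t)\pm I_1(t)],$$

and so $E=4t-1+\rho$. The transition is at $a^2=4-2\rho$. The first three terms of the Bessel series give $a_*\approx1.59$ and $\rho_*\approx0.73$.

**Result 3.** *The right-angle network has a single transition, independent of $w$, at $\sigma_{xx}/\sigma_{zz}=\rho_*$. Below this ratio, the response consists of three Gaussians, centered on $x=0$ and $x=\pm cz$. Above it, $c$ is imaginary. For a mirror-symmetric load the leading terms of Eq. (8) are then*

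$$W_0e^{-D_0q^2z}+W_1e^{-|c||q|z},\tag{17}$$

*a central Gaussian and a Lorentzian of width $|c|z$.*

Indeed, for $E>1$ we have $A_z>0$, so all three roots lie in $\mathcal D$. For $E<1$, $\mathcal D$ consists of $0$ (because $N>0$) and $-i|c|$. Mirror symmetry makes $\delta\hat\sigma_{zz}/\hat\omega$ real, so $W_0$ and $W_1$ are real.

Each mode carries vertical stress. For $e_0$ that stress is $Z^2[1-\rho(1+E)]/2a$, which is negative by Jensen's inequality. For the others, $\delta\sigma_{zz}=0$ would give $\delta\sigma_{xz}=0$. The $f_x$ component would then vanish, and the eigenvalue equation would force the whole mode to vanish.

### 5.2 The eight-fold model

Now fix $\varphi=\pi/4$ and use counting measure on the forces $i^k(1+i)^l$, with $k,l$ integers. This is one of the two decoupled halves of Socolar's model [5], oriented with a vertical chain direction. Appendix B covers it, and Eq. (15) still applies. We hold $\beta$ fixed.

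For large $a$, upward chains make a bounded contribution to $B$. Any two downward chains with independent vectors $(f_z,f^2)$ make a positive definite contribution that grows without bound. Hence $B>0$, $c^2>0$, and the response consists of three Gaussians.

For small $a$, let $\mu=\langle f^3\rangle$ and $\eta_4=\langle f^3\cos4\theta\rangle/\mu$, both evaluated at $a=0$. To leading order,

$$b=\tfrac18a\mu(1-\eta_4),\quad B_{11}=\tfrac18a\mu(3+\eta_4),\quad B_{12}=v_2=\tfrac12\mu,\quad B_{22}=O(a).$$

Therefore $c^2\to-(1+3\eta_4)/(1-\eta_4)$.

Here $\eta_4=\sum(-1)^lx_l/\sum x_l$, with $x_l=2^{3l/2}\exp(-2^l\beta)$. Poisson summation turns these into sums of terms with moduli proportional to $|\Gamma(\frac32+i\pi k/\ln2)|$. The index $k$ is odd in the numerator and even in the denominator. Use $|\Gamma(\frac32+iy)|^2=\pi(\frac14+y^2)/\cosh\pi y$. The $k=0$ term exceeds $0.88$, the $k=\pm1$ terms are each below $0.01$, and the rest sum to less than $10^{-4}$.

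Thus $|\eta_4|<0.03$, so $c^2<0$ and $N>0$, and Eq. (17) applies. This establishes the change of type suggested in Ref. [6].

### 5.3 Irreversible rules

Let $dm$ be area on the whole plane, and let every chain split at unit rate. The ratio $\zeta$ has any probability density invariant under $\zeta\to1-\zeta$ and $\zeta\to\bar\zeta$. Let the fusion rate be constant, as in Ref. [7]. After rescaling $P$,

$$\mathbf n\cdot\nabla P=2SP-P+P*P-2P\!\int\!P,\tag{18}$$

where $SP$ is the density of $\zeta\mathbf f$ and $*$ denotes convolution. We assume that $m_2=\mathbb E|\zeta|^2<\frac12$. This says that the scalar product of the two daughter forces is positive on average.

**Result 4.** *For each $\mathbf J\neq0$, Eq. (18) has a unique nonnegative fixed point with $\int\mathbf fP=\mathbf J$ and $\int(1+f^2)P<\infty$. Its stress is*

$$\sigma_{ij}=|\mathbf J|\,\big[\sigma_\parallel\hat J_i\hat J_j+\sigma_\perp(\delta_{ij}-\hat J_i\hat J_j)\big],\tag{19}$$

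*with positive constants $\sigma_\parallel,\sigma_\perp$. These are unequal for an open, dense set of splitting laws. Whenever they are unequal and $\mathbf J$ is vertical, the spectrum near $\kappa=q=0$ consists of exactly two branches,*

$$\kappa=\pm icq+O(q^2),\qquad c^2=\sigma_{xx}/\sigma_{zz}.\tag{20}$$

Appendix C proves existence and uniqueness, and the generic inequality. It also shows that the null space of the linearized operator consists exactly of the variations of $\mathbf J$, and that its range consists of the functions with zero force moment.

Equation (19) follows from uniqueness, because rotations, reflections and dilations map fixed points to fixed points. Varying it at $\mathbf J=(J_x,J_z)=(0,1)$ gives

$$\delta\sigma_{zz}=\sigma_\parallel\delta J_z,\qquad\delta\sigma_{xx}=\sigma_\perp\delta J_z,\qquad\delta\sigma_{xz}=(\sigma_\parallel-\sigma_\perp)\delta J_x.$$

We may eliminate the range as in Eq. (5). To first order, the reduced matrix maps $\delta\mathbf J$ to $\kappa\,\delta\sigma_{zj}+iq\,\delta\sigma_{xj}$. Its determinant is

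$$(\sigma_\parallel-\sigma_\perp)(\sigma_\parallel\kappa^2+\sigma_\perp q^2)$$

plus terms of higher order. This proves Eq. (20).

Equation (19) fixes the ratio of the principal stresses. That is the closure of Mohr–Coulomb limit equilibrium [13], obtained here without a yield assumption.

## 6 Discussion

### 6.1 Discrete directions and conservation laws

The peaks found by SSC come from polarization and force balance, and they persist when the star of directions is replaced by a continuum. In Section 4.2 every fixed point with unequal principal stresses is polarized, and hence hyperbolic. The eight-fold model behaves differently because it also conserves $f^2$. Its change of type resembles the passage from subsonic to supersonic flow, with the central Gaussian in the role of a wake.

### 6.2 Interpreting experiments

Two Gaussians separate only at depths beyond about $D/c^2$, and this depth diverges like $1/a$ at weak polarization. A single peak in a nearly hydrostatic sample therefore does not exclude hyperbolic behavior. The direction of polarization also matters. If it points toward the loaded surface, the networks of Section 4 have $A_z<0$. Then $\mathcal D$ is empty and the load is screened exponentially.

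### 6.3 Open questions

All the responses above are linear responses of the Boltzmann equation about a given fixed point. We have not determined which fixed point a given slab loading selects in the continuum. The unpolarized state is excluded, and we have not shown that the eight-fold model changes type only once.

For the irreversible rules of Section 5.3 we have proved less than for the others. The type of the spectrum is determined, but the sign of its $q^2$ term and the full half-plane response remain open.

## Appendix A: The half-plane problem

Write $\|h\|_\pm^2=\langle|n_z||h|^2\,1_{\pm n_z>0}\rangle$, and let $\|\cdot\|_2$ be the norm in $L^2((0,\infty);\mathcal H)$. Constants may depend on $\|g\|$.

### A.1 Bounds on the inverse of $T$

Let $\boldsymbol\xi\ne0$ be real, let $\eta\ge0$, and suppose $(i\boldsymbol\xi\cdot\mathbf n+L+\eta)h=y$. Taking the real part of the product with $h$ gives

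$$\gamma\|h^\perp\|^2+\eta\|h\|^2\le\|y\|\|h\|.$$

In particular $\eta\|h\|\le\|y\|$. By (H2) and compactness of the unit spheres,

$$|\boldsymbol\xi|\,\|\Pi h\|\le C\|(\boldsymbol\xi\cdot\mathbf n)\Pi h\|\le C\big[\|y\|+(1+|\boldsymbol\xi|)\|h^\perp\|\big].$$

These combine to give $\|h\|\le C(1+|\boldsymbol\xi|^{-2})\|y\|$. The adjoint obeys the same estimate, so

$$\|(i\boldsymbol\xi\cdot\mathbf n+L+\eta)^{-1}\|\le C(1+|\boldsymbol\xi|^{-2}).\tag{A1}$$

Choose $\rho_0$ so that Eq. (5) applies for $|\kappa|,|q|\le2\rho_0$, with $\kappa=0$ the only root there at $q=0$. By (A1) and a Neumann series, $T^{-1}$ is uniformly bounded for $|\operatorname{Re}\kappa|\le\delta$ and $|\operatorname{Im}\kappa|\ge\rho_0$, provided $\delta<\min(\rho_0,\frac12)$ is small enough.

Next choose $q_0$ so that Eq. (6) applies and all the small roots satisfy $|\kappa_j|<\delta/2$ for $|q|\le q_0$. For these $q$, the inverse is uniformly bounded on the strip $|\operatorname{Re}\kappa|\le\delta$ outside the disk $|\kappa|<\delta$. For $|q|\ge q_0$, it is uniformly bounded on a whole strip of some smaller width. That width is the $\delta$ of Result 1.

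### A.2 Existence and uniqueness

First replace $L$ by $L+\eta$ with $\eta>0$. The transport operator with zero inflow is maximal accretive, as integration along each chain shows. The operator $L+\eta$ is bounded and coercive. After subtracting $g\,e^{-(1+iqn_x)z/n_z}$ on the ingoing chains, we therefore obtain a unique solution. It satisfies

$$\|H(0)\|_-^2+2\int_0^\infty\langle H,(L+\eta)H\rangle\,dz=\|g\|_+^2.\tag{A2}$$

Thus $\Phi=n_zH(0)$ obeys $\langle|\Phi|^2/|n_z|\rangle\le2\|g\|_+^2$. The Laplace transform of $H$ is $(T+\eta)^{-1}\Phi$.

Put $T_0=Y+1$. For $|\operatorname{Re}\kappa|\le\frac12$,

$$T^{-1}=T_0^{-1}+T^{-1}(1-L)T_0^{-1},\qquad\int\|T_0^{-1}\Phi\|^2\,d\operatorname{Im}\kappa\le2\pi\langle|\Phi|^2/|n_z|\rangle.\tag{A3}$$

The same identity holds with $L+\eta$ in place of $L$. For fixed $q\ne0$, Eqs. (A1), (A3) and Plancherel's theorem bound $\|H\|_2$ independently of $\eta$. A weak limit as $\eta\to0$ solves Eq. (7) and satisfies (A2) with $\eta=0$. If $g=0$, that identity gives $\Phi=0$, and hence $H=0$.

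### A.3 Separation of the slow modes

Let $0<q\le q_0$. The function $T^{-1}\Phi$ has at most simple poles at the $\kappa_j$, with residues $a_j(q)w_j(q)$. A Laplace transform of an $L^2$ function is holomorphic for $\operatorname{Re}\kappa>0$. So $a_j=0$ unless $j\in\mathcal D$.

The sum of the residues is an integral around $|\kappa|=\delta$, and is uniformly bounded. Since the $w_j$ are close to the basis $e_j$, each $a_j$ is uniformly bounded too.

Subtracting the poles leaves a function holomorphic in the strip. It is bounded in the disk by the maximum principle. By (A3), it is uniformly square integrable on vertical lines. The Paley–Wiener theorem gives

$$H=\sum_{j\in\mathcal D}a_j(q)w_j(q)e^{\kappa_j(q)z}+R_q,\qquad\|e^{\delta z}R_q\|_2\le C.\tag{A4}$$

For $q>q_0$ the same holds with no sum and the narrower strip.

The remainder solves the equation in (7). Chain by chain, therefore, $|\partial_z(n_z|R_q|^2)|\le2|R_q||LR_q|$. Integrating from $z$ to infinity gives $\langle|n_z||R_q(z)|^2\rangle\le Ce^{-2\delta z}$. Its contributions to $\delta\sigma_{zz}$ and $\delta\sigma_{xz}$ are thus $O(e^{-\delta z})$.

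### A.4 Convergence of the amplitudes

Let $\mathcal U$ be the span of the $e_j$ with $j\in\mathcal D$. Symmetry of the flux matrices gives $\langle e_i,A_ze_j\rangle=0$ unless $\bar c_i=c_j$. Hence $A_z$ is nonnegative on $\mathcal U$.

For $0<q,q'\le\varepsilon\le q_0$, set

$$u=\sum_j[a_j(q)-a_j(q')]e_j,\qquad R=R_q-R_{q'},\qquad V=u+R.$$

By (A4), $n_z\partial_zV+LV=\Sigma$, where $\|e^{\delta z}\Sigma\|_2\le C\varepsilon$ and $\|V(0)\|_+\le C\varepsilon$. The energy identity is

$$\langle u,A_zu\rangle+\|V(0)\|_-^2+2\int\langle R,LR\rangle\,dz=\|V(0)\|_+^2+2\operatorname{Re}\int\langle V,\Sigma\rangle\,dz.$$

It implies

$$\|R^\perp\|_2^2\le C\varepsilon^2+C\varepsilon(\|u\|+\|R\|_2).\tag{A5}$$

Projecting the equation on $\mathcal N$ gives $A_z\Pi R=-\Pi n_zR^\perp-\int_z^\infty\Pi\Sigma$. Therefore $\|R\|_2\le C(\|R^\perp\|_2+\varepsilon)$. Also,

$$\|R(0)\|_+^2\le2\|R\|_2\|n_z\partial_zR\|_2\le C(\|R\|_2+\varepsilon)^2.$$

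By (H2), it follows that $\|u\|\le C\|u\|_+\le C(\|R\|_2+\varepsilon)$. Substituting in (A5) yields $\|R\|_2+\|u\|\le C\varepsilon$. Thus $a_j(q)=a_j(0^+)+O(q)$.

The same comparison has two further uses. If all roots are real, $\mathcal U$ is closed under conjugation, and comparing $\sum a_je_j+R_q$ with its conjugate shows that the $a_j(0^+)$ are real. If $g\in\mathcal U$, comparing with the constant solution $g$ shows that $\sum a_j(0^+)e_j=g$.

Equation (8) follows, with $W_j=a_j(0^+)\langle n_zf_ze_j\rangle$. The identity $\langle f_z,r_j\rangle=0$ gives the factor $c_j$ for the shear stress.

For real roots, reduce $q_0$ if necessary so that $\operatorname{Re}\kappa_j\le-D_jq^2/2$. Replacing $\hat\omega$ by 1 and the $j$th term of Eq. (8) by $W_je^{-(ic_jq+D_jq^2)z}$ then causes an error at most $C(q+q^3z)e^{-D_jq^2z/2}$. This integrates to $O(1/z)$. All other errors are exponentially small, and negative $q$ follows by conjugation. This proves Eq. (9).

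### A.5 Small violations of reversibility

Suppose that $A_z>0$, that $\tilde L$ is real with $\Pi\tilde L=0$, and that $\|\tilde L-L\|$ is small. We use an exponential weight, as in Ref. [12].

We have $\langle h,n_zh\rangle\ge C^{-1}\|\Pi h\|^2-C\|h^\perp\|^2$. So $L+\delta n_z$ is coercive for small $\delta>0$. Fix the constants of A.1 with this in mind, and then take $\tilde L$ close enough that $\tilde L+\delta n_z$ is coercive for both strip widths.

For every real $q$, including zero, the first step of A.2 now gives a unique solution with $e^{-\delta z}H\in L^2$. The weighted energy identity bounds $\Phi$. Applied to $H(q)-H(0)$, it gives $\Phi(q)=\Phi(0)+O(q)$.

The uniform bounds of A.1 persist by a Neumann series. Because $\Pi\tilde L=0$, the reduced matrix still vanishes at $\kappa=q=0$. It is close to $\Lambda$ and has real Taylor coefficients in $\kappa$ and $iq$. The simple roots $c_j$ therefore stay real, and the $D_j$ stay real and positive.

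Moving the Laplace contour from $\operatorname{Re}\kappa=\delta$ to $-\delta$ gives (A4). The sum $\sum a_jw_j$ is the integral of $\tilde T^{-1}\Phi/2\pi i$ around $|\kappa|=\delta$. Hence $a_j(q)=a_j(0)+O(q)$, with $a_j(0)$ real. Equations (8) and (9) follow as before.

## Appendix B: Spectral gap for right-angle vertices

At each vertex $M(\mathbf f)=M(\mathbf f')M(\mathbf f'')$. Since $M$ is bounded and $dm$ is invariant under complex multiplication, $L$ is bounded.

Let $Gh(\mathbf f)$ be the average over $\varphi$ of $h(\mathbf f')+h(\mathbf f'')$. Jensen's inequality gives $\|h-Gh\|^2\le\langle h,Lh\rangle$. If the gap failed or $\mathcal N$ were infinite-dimensional, there would be an orthonormal sequence with $\langle h_n,Lh_n\rangle\to0$. We show that such a sequence would tend to zero in norm, which is impossible. Let $\epsilon>0$ be a lower bound for $|\zeta|$ and $|1-\zeta|$.

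*Intermediate forces.* On the multiplicative group of forces, $G$ is convolution with a compactly supported measure on curved arcs. By van der Corput's lemma its Fourier transform vanishes at infinity. So $G$ followed by restriction to an annulus is compact. In the eight-fold model this is automatic, since an annulus is a finite set. Thus $h_n\to0$ on every annulus.

*Large forces.* The product rule for $M$ gives

$$\int_{f>R}|Gh|^2M\,dm\le4\|h\|^2\sup_{f>\epsilon R}M.$$

The right side tends to zero as $R\to\infty$.

*Small forces.* For $f<1/\epsilon$, $M$ is comparable to 1. The form in Eq. (3) with $M=1$ is diagonalized by the characters $\chi$ of the group. Its symbol is the average of $|1-\chi(\zeta)-\chi(1-\zeta)|^2$.

In the continuum this symbol is continuous, and its lower limit at infinity is at least 1. A zero would require $\chi(\zeta)=e^{\pm i\pi/3}$ throughout an interval of $\varphi$. That is impossible for $\chi(\zeta)=\exp[i(k\ln\cos\varphi+j\varphi)]$. In the eight-fold model, $|\chi(\zeta)+\chi(1-\zeta)|$ is $0$, $\sqrt2$ or $2$, and never 1. In both cases the symbol has a positive lower bound.

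Apply this bound to $h1_{f<1}$. The truncation affects only vertices with $1\le f<1/\epsilon$, so

$$\|h1_{f<1}\|^2\le C\langle h,Lh\rangle+C\|h1_{\epsilon\le f<1}\|^2.$$

The three estimates together give $\|h_n\|\to0$.

It remains to identify $\mathcal N$. In the continuum this is the familiar problem of orthogonally additive functions [14]. Write $\mathbf f'=s\mathbf e$ and $\mathbf f''=t\mathbf e^\perp$, and apply $\partial_s\partial_t$ to $\Delta h=0$ in the sense of distributions. This gives $(\mathbf e\cdot\nabla)(\mathbf e^\perp\cdot\nabla)h=0$ for an interval of directions $\mathbf e$. The Hessian is therefore a multiple of the identity, and equality of mixed derivatives makes that multiple constant. So $h$ is a combination of $f_x$, $f_z$, $f^2$ and a constant, and $\Delta h=0$ removes the constant.

In the eight-fold model, decompose $h$ into components with $h_j(i\mathbf f)=i^jh_j(\mathbf f)$. An invariant satisfies $h_j(\mathbf f)=(1+i^j)\,h_j(\mathbf f/(1+i))$. This has one solution up to scale for each of $j=0,1,3$, and only the zero solution for $j=2$. Hence $\dim\mathcal N=3$.

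## Appendix C: Fixed points of the irreversible equation

### C.1 Existence and uniqueness

Integrating Eq. (18) shows that a nonzero fixed point has $\int P=1$. It therefore solves $P=(2SP+P*P)/3$. This is a complex smoothing equation, of a kind studied generally in Ref. [15]. We give a direct argument using the Fourier metric of Ref. [16],

$$d(P,Q)=\sup_{\mathbf k}\frac{|\hat P(\mathbf k)-\hat Q(\mathbf k)|}{|\mathbf k|^2}.$$

Since $\mathbb E\zeta=\frac12$, the map preserves the set of probability measures with mean $\mathbf J$ and second moment at most $2|\mathbf J|^2/(1-2m_2)$. This set is complete in the metric $d$. The map contracts $d$ by the factor $(2m_2+2)/3<1$. This gives existence, and uniqueness among measures with mean $\mathbf J$ and finite second moment.

Let $s$ be the mass of the singular part of $P$. Because $\zeta$ has a density,

$$3s\le2P(\{0\})+s^2\le2s+s^2.$$

So $s$ is 0 or 1. The value 1 would put all the mass at the origin, contradicting $\mathbf J\ne0$. Hence $P$ has a density, and both principal stresses are positive.

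### C.2 The linearized operator

On $L^1((1+f^2)d^2f)$ the linearized operator is

$$Lu=3u-2Su-2P*u+2P\!\int\!u.$$

On functions supported in $f>R$, the norm of $2S+2P*$ is at most $2m_2+2+o(1)$ as $R\to\infty$. This is less than 3 for large $R$. On functions supported in $f\le R$, the operator $2S$ has norm at most 2. There, convolution with $P$ is compact, because translates of $P$ depend continuously on the shift. Thus $L$ is 3 minus an operator of norm less than 3, plus a compact operator. It is Fredholm of index zero.

If $Lu=0$, integration gives $\int u=0$. If also $\int\mathbf fu=0$, then $\sup|\hat u|/|\mathbf k|^2$ is finite, and the contraction estimate forces $u=0$. So the force moment is one-to-one on the null space.

The range lies in the subspace $\int\mathbf fu=0$, which has codimension two. Since the index is zero, the range equals that subspace and the null space is a two-dimensional complement to it. By the implicit function theorem, the fixed points depend analytically on $\mathbf J$ and on the density of $\zeta$. Their derivatives in $\mathbf J$ span the null space.

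### C.3 Inequality of the principal stresses

Take $\mathbf J=(0,1)$. The fixed point equation gives

$$\int f_x^2P=\frac1{1-2\mathbb E|\zeta|^2}-\frac1{1-2\mathbb E\zeta^2}.$$

This is less than $\frac14$ when $\zeta$ is concentrated closely enough about $\frac12$. Now $\sigma_\perp\le(\int f_x^2P)^{1/2}$, while $\sigma_\parallel+\sigma_\perp=\int fP\ge1$. So $\sigma_\perp<\sigma_\parallel$ for such a law.

Join any admissible law to this one by linear interpolation of densities. The condition $m_2<\frac12$ holds along the segment. The difference $\sigma_\parallel-\sigma_\perp$ is analytic on it and not identically zero, so it vanishes at only finitely many points. The laws with $\sigma_\parallel\ne\sigma_\perp$ are therefore dense in the norm of $L^1((1+|\zeta|^2)d^2\zeta)$. They form an open set by continuity.
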